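\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Undetected surfaces in bounded rank]{Essential Surfaces Undetected by Character Varieties of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
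We show that there is no bound on the rank needed to detect an essential surface at an ideal point of a character variety. For every $n$ we construct a hyperbolic knot in $S^3$ such that all but finitely many of its non-integral surgeries are Haken and have only finitely many semisimple representations of rank at most $n$ over each algebraically closed field. As an application of the construction, we show that every integer $d\geq 2$ is the least rank in which some closed hyperbolic Haken 3-manifold has an infinite complex character variety.
\end{abstract}

\maketitle

\section{Introduction}

An ideal point of a curve in the $\SL_2(\C)$ character variety of a 3-manifold $M$ gives an action of $\pi_1(M)$ on a tree, and hence an essential surface in $M$. This is the theory of Culler and Shalen \cite{CS}. It does not produce every essential surface, and there are two natural places to look for the missing ones. One can change the characteristic of the field \cite{GT}, or one can replace $\SL_2$ by $\SL_n$ and the tree by a building \cite{HK}. We call $n$ the {\em rank}. Friedl, Kitayama and Nagel \cite{FKN} proved that raising the rank always succeeds: every connected essential surface is given by an ideal point of a curve in the $\SL_n(\C)$ character variety for some $n$. Their $n$ is twice the degree of a finite cover in which the surface has a non-separating lift, so it depends on the surface. We study whether some fixed rank is enough.

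For an algebraically closed field $\F$, let $X_n(M,\F)$ be the set of isomorphism classes of semisimple representations $\pi_1(M)\to \GL_n(\F)$. This is the $\GL_n(\F)$ character variety, and it contains the $\SL_n(\F)$ character variety. We write $K(p/q)$ for $p/q$ surgery on a knot $K$. In Section~\ref{sec:proofs} we prove our main result.

\begin{thm}\label{thm:main}
For every $n$ there is a hyperbolic knot $K$ in $S^3$ with the following property. For all but finitely many slopes $p/q$ with $q\geq 2$, the manifold $K(p/q)$ is hyperbolic and Haken, and $X_m(K(p/q),\F)$ is finite for every $m\leq n$ and every algebraically closed field $\F$.
\end{thm}

A finite variety has no ideal points. So these manifolds contain essential surfaces, but none is detected at an ideal point in rank at most $n$, in any characteristic. The slopes $1/q$ give infinitely many examples which are integer homology spheres.

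The main step is a construction which keeps a prescribed quotient of a knot group and makes the representations rigid on the kernel. Here the {\em character} $\chi_\rho$ of a representation $\rho$ sends $\gamma$ to the characteristic polynomial of $\rho(\gamma)$, and $\pi_K$ is the group of the knot $K$.

\begin{thm}\label{thm:kernel}
Let $K_0$ be a knot in $S^3$ with meridian $\mu_0$, let $\phi_0:\pi_{K_0}\to Q$ be an epimorphism, and let $n\geq 1$. There is a hyperbolic knot $K$ in $S^3$, with meridian $\mu$, and an epimorphism $\phi:\pi_K\to Q$ such that:
\begin{enumerate}
\item $\phi(\mu)=\phi_0(\mu_0)$, and the two peripheral subgroups have the same image in $Q$;
\item for every algebraically closed field $\F$ and every polynomial $P$ over $\F$, the characters of the representations $\rho:\pi_K\to\GL_n(\F)$ with $\chi_\rho(\mu)=P$ have only finitely many distinct restrictions to $\ker\phi$.
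\end{enumerate}
\end{thm}

Undetected surfaces have been studied extensively in rank two. Motegi \cite{Mo} found graph manifolds, and Boyer and Zhang \cite[Theorem 1.8]{BZ} found hyperbolic manifolds, which are closed and Haken but have no curve of $\SL_2(\C)$ characters. Schanuel and Zhang \cite{SZ} compared ideal points with algebraic non-integral points, and Casella, Katerba and Tillmann \cite{CKT} gave closed surfaces detected by neither. Chesebro and Tillmann \cite{CT} found strict boundary slopes of knots which are not strongly detected. Leach and Petersen \cite{LP} showed that symmetries restrict the slopes detected on a canonical component, and that for symmetric double twist knots the remaining slope appears on another component. Garden and Tillmann \cite{GT} gave a closed hyperbolic Haken manifold in which no surface is detected at an $\SL_2$ ideal point in any characteristic. The case $n=2$ of Theorem~\ref{thm:main} is closest to \cite{BZ} and \cite{GT}. As far as we know, it was open whether for every $n$ there is a closed hyperbolic 3-manifold, Haken or not, with finite $\SL_n(\C)$ character variety.

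The $\SL_m(\C)$ character variety of a knot has dimension at least $m-1$. Friedl and Heusener \cite{FH} showed that every non-trivial knot has components of larger dimension in some rank. The first such rank can be arbitrarily large, even for knots whose exteriors contain closed essential surfaces.

\begin{cor}\label{cor:knots}
For every $n$ there is a hyperbolic knot in $S^3$ whose exterior contains a closed essential surface and whose $\SL_m(\C)$ character variety has dimension exactly $m-1$ for all $m\leq n$.
\end{cor}

In Section~\ref{sec:examples} we use the freedom in the choice of $Q$ to prescribe the rank in which a curve of characters first appears.

\begin{cor}\label{cor:rank}
For every $d\geq 2$ there is a closed hyperbolic Haken 3-manifold $M$ such that $X_m(M,\C)$ is finite for all $m<d$ and the $\SL_d(\C)$ character variety of $M$ is infinite.
\end{cor}

We obtain $K$ from $K_0$ by twisting along many curves on a Heegaard surface of large genus. Each twist is a Dehn surgery. For generic exponents, the cores of the surgeries have constant eigenvalues along every family of representations on which the meridian does. For highly divisible exponents, the eigenvalues of the cores determine the character on $\ker\phi$. The two requirements can be met at once.

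The first statement is a higher rank version of Hatcher's finiteness theorem for boundary slopes \cite{Hat}. Its proof uses the relation in $K_2$ between peripheral eigenvalues, which goes back to \cite{CCGLS} in rank two; see \cite{BFG} for rank three. The second uses the redundancy of large generating sets, a theme of \cite{GM,CDM}, and is in the spirit of holonomy perturbations in gauge theory \cite{Ta}. Hyperbolicity comes from distance in the curve complex, as in \cite{MMS}.

\subsection{Organization}
Section~\ref{sec:characters} contains two algebraic lemmas about characters. In Section~\ref{sec:filling} we study valuations under generic Dehn filling. In Section~\ref{sec:twisting} we construct the twisted knots. We prove Theorem~\ref{thm:kernel}, Theorem~\ref{thm:main} and Corollary~\ref{cor:knots} in Section~\ref{sec:proofs}, and Corollary~\ref{cor:rank} in Section~\ref{sec:examples}.

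\section{Characters}\label{sec:characters}

Throughout, $\F$ is an algebraically closed field of any characteristic. The coefficients of $\chi_\rho(\gamma)$ are, up to sign, the traces of the exterior powers $\Lambda^i\rho(\gamma)$. By the Brauer--Nesbitt theorem, semisimple representations with the same character are isomorphic. Since $\chi_\rho(\gamma)$ determines $\chi_\rho(\gamma^{-1})$, it makes sense to say that two characters agree on an unoriented closed curve.

\subsection{Primitive Elements}
An element of a free group is {\em primitive} if it belongs to a basis.

\begin{lemma}\label{lem:primitive}
Let $F$ be the free group on $x_1,\dots,x_r,y_1,\dots,y_s$, where $s\geq 4^n$, and let $N$ be a normal subgroup containing every $y_j$. If the characters of $\rho,\rho':F\to\GL_n(\F)$ agree on all primitive elements of $F$ which lie in $N$, then they agree on $N$.
\end{lemma}

\begin{proof}
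Fix $1\leq i\leq n$ and let $\sigma=(\Lambda^i\rho,\Lambda^i\rho')$. This takes values in a product of two matrix algebras, of total dimension $2\binom{n}{i}^2<4^n$. Let $\tau$ be the difference of the two traces, a linear functional on this algebra. We must show that $\tau$ vanishes on $\sigma(N)$.

The spans of the sets $\sigma(N\cap\langle x_1,\dots,x_r,y_1,\dots,y_j\rangle)$, for $0\leq j\leq s$, form an increasing chain. Two consecutive terms must coincide, say those numbered $j-1$ and $j$. Let $F'$ be generated by all the basis elements other than $y_j$, and let $B$ be the span of $\sigma(N\cap F')$. Then $B$ is a finite dimensional algebra with identity which contains $\sigma(y_j)$, and so also its inverse. It is normalized by $\sigma(F')$ and by $\sigma(y_j)$, hence by $\sigma(F)$. Since $N$ is the normal closure of $y_j$ and $N\cap F'$, we have $\sigma(N)\subset B$.

For every $w\in N\cap F'$, the element $y_jw$ is primitive and lies in $N$. Therefore $\tau$ vanishes on $\sigma(y_j)B=B$.
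\end{proof}

\subsection{Restriction to a Normal Subgroup}
We call a group $Q$ {\em $n$-trivial over $\F$} if it is perfect and every homomorphism $Q\to\PGL_m(\F)$ with $m\leq n$ is trivial.

\begin{lemma}\label{lem:clifford}
Let $N$ be a normal subgroup of $\Gamma$ such that $Q=\Gamma/N$ is $n$-trivial over $\F$. An irreducible representation $\rho$ of $\Gamma$ over $\F$ of rank at most $n$ is determined up to isomorphism by the restriction of $\chi_\rho$ to $N$.
\end{lemma}

\begin{proof}
By Clifford's theorem $\rho|_N$ is semisimple, and $Q$ permutes its $m\leq n$ isotypic components transitively. The symmetric group on $m$ letters embeds in $\PGL_m(\F)$, so $m=1$. The multiplicity space of the one remaining component is an irreducible projective representation of $Q$ of dimension at most $n$, so it is a line. Thus $\rho|_N$ is irreducible.

If $\rho'$ is another irreducible representation with the same character on $N$, then $\Hom_N(\rho,\rho')$ is a one dimensional representation of $Q$. It is trivial because $Q$ is perfect, and so $\rho\cong\rho'$.
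\end{proof}

\section{Valuations and Dehn Filling}\label{sec:filling}

Let $E$ be a compact oriented connected 3-manifold whose boundary consists of tori $T_j$. Choose a basis $\alpha_j,\beta_j$ of each $\pi_1(T_j)$, and let $\epsilon_j=\pm1$ record whether it agrees with the boundary orientation. If $\rho:\pi_1(E)\to\SL_n(L)$ is a representation over an algebraically closed field $L$, we can triangularize $\rho(\alpha_j)$ and $\rho(\beta_j)$ simultaneously. Call their diagonal entries $a_{ji}$ and $b_{ji}$, for $1\leq i\leq n$.

\begin{lemma}\label{lem:reciprocity}
Let $v:L^*\to \mathcal{V}$ be a valuation with values in any ordered abelian group, and let $\omega$ be an alternating biadditive map from $\mathcal{V}\times\mathcal{V}$ to an abelian group. Then
\[ \sum_j \epsilon_j\sum_i \omega\big(v(a_{ji}),v(b_{ji})\big)=0. \]
\end{lemma}

\begin{proof}
We use the following facts from \cite[Sections 8, 9 and 11]{Milnor}. The Steinberg group is a central extension of $\SL(L)$ by $K_2(L)$. For commuting $A,B\in\SL(L)$, the commutator of their lifts is an element $A\star B\in K_2(L)$. This pairing is bimultiplicative and invariant under simultaneous conjugation, and
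\[ \diag(a_i)\star\diag(b_i)=\prod_i\{a_i,b_i\}. \]
The extension splits over the upper unitriangular matrices. Finally, by Matsumoto's theorem, $K_2(L)$ is generated by the bimultiplicative symbols $\{a,b\}$ subject only to $\{a,1-a\}=1$.

Let $A,B\in\SL_n(L)$ commute, with Jordan decompositions $A_sA_u$ and $B_sB_u$. The matrices $A_u$ and $B_u$ are simultaneously unitriangular in some basis, so $A_u\star B_u=1$. The matrix $B_u$ lies in the product of the special linear groups of the eigenspaces of $A_s$. This product is a perfect group on which $A_s\star(\cdot)$ is a homomorphism, so $A_s\star B_u=1$. Similarly $A_u\star B_s=1$. Hence $A\star B=A_s\star B_s$, and so
\[ \rho(\alpha_j)\star\rho(\beta_j)=\prod_i\{a_{ji},b_{ji}\}. \]

The Steinberg extension pulls back to a class in $H^2(E;K_2(L))$. Up to a sign independent of $j$, its value on $[T_j]$ is $(\rho(\alpha_j)\star\rho(\beta_j))^{\epsilon_j}$. The sum of the classes $[T_j]$ is zero in $H_2(E)$, so
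\[ \prod_{j}\prod_i\{a_{ji},b_{ji}\}^{\epsilon_j}=1. \]
For $a\neq0,1$, either one of $v(a)$ and $v(1-a)$ is zero, or the two are equal. So $\{a,b\}\mapsto\omega(v(a),v(b))$ is a homomorphism on $K_2(L)$. Applying it gives the lemma.
\end{proof}

Now suppose that the boundary tori are $T_1,\dots,T_t$, possibly together with one more torus $T_0$. For $k=(k_1,\dots,k_t)\in\Q^t$ with $k_j=p_j/q_j$ in lowest terms, let $E(k)$ be the result of filling $T_j$ along $\alpha_j^{q_j}\beta_j^{p_j}$ for $1\leq j\leq t$.

\begin{prop}\label{prop:generic}
For each $n$ there is a non-zero rational polynomial $\Phi$ in $t$ variables such that the following holds whenever $\Phi(k)\neq0$. Let $\F$ be any algebraically closed field and let $Y$ be an irreducible subvariety of $\Hom(\pi_1(E(k)),\GL_n(\F))$. If $T_0$ is present, assume that $\chi_\rho(\alpha_0)$ is constant on $Y$. Then $\chi_\rho(\beta_j)$ is constant on $Y$ for all $1\leq j\leq t$.
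\end{prop}

\begin{proof}
Call $k$ {\em bad} if there is an algebraically closed field $L_k$ with a real valuation $v_k$, and a representation $\rho_k:\pi_1(E(k))\to\SL_{n+1}(L_k)$, with the following two properties. Some eigenvalue of some $\rho_k(\beta_j)$ with $j\geq1$ has non-zero valuation. If $T_0$ is present, all eigenvalues of $\rho_k(\alpha_0)$ have valuation zero.

If the conclusion fails for $k$, then $k$ is bad. Indeed, some coefficient $f$ of some $\chi_\rho(\beta_j)$ is non-constant on $Y$. The algebraic closure of $\F(Y)$ has a real valuation which is trivial on $\F$ and negative on $f$. We take $\rho_k$ to be the direct sum of the tautological representation of $Y$ and the inverse of its determinant.

It remains to show that the bad points are not Zariski dense. Suppose that they are. Then there is an ultrafilter on the set of bad points which contains the non-vanishing set of every non-zero rational polynomial. Taking ultraproducts gives an algebraically closed field $L$, a representation $\rho:\pi_1(E)\to\SL_{n+1}(L)$, and a valuation $v$ on $L$ with values in the ultrapower ${}^*\R$. This ultrapower is an ordered field. Let $\kappa_j\in{}^*\R$ be the class of the coordinate function $k_j$. By the choice of ultrafilter, $\kappa_1,\dots,\kappa_t$ are algebraically independent over $\Q$.

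Triangularize the peripheral subgroups for each $\rho_k$, and so for $\rho$. Put $w_{ji}=v(b_{ji})$ for $j\geq1$. These elements are not all zero, and the filling relations give
\[ v(a_{ji})=-\kappa_jw_{ji}\quad (j\geq1),\qquad v(a_{0i})=0. \]
Derivations extend over any field extension in characteristic zero, so there is a derivation $D$ of ${}^*\R$ with $D\kappa_j=\epsilon_j$ for all $j\geq1$. Let $\omega(x,y)=xDy-yDx$. Then $\omega(-\kappa w,w)=w^2D\kappa$, and Lemma~\ref{lem:reciprocity} becomes
\[ \sum_{j\geq1}\sum_i w_{ji}^2=0. \]
This is impossible in an ordered field.
\end{proof}

\section{Twisting a Heegaard Splitting}\label{sec:twisting}

Fix $K_0$, $\phi_0$ and $n$ as in Theorem~\ref{thm:kernel}. Let $M_0$ be the exterior of $K_0$, and let $\lambda_0$ be the longitude. Take a Heegaard splitting of $M_0$ of some genus $r$, and stabilize it $s=\max(r,4^n)$ times. We obtain $M_0=H\cup_\Sigma C$, where $H$ is a handlebody and $C$ is a compression body containing $\partial M_0$. We also write $\phi_0$ for the induced maps on $\pi_1(\Sigma)$, $\pi_1(H)$ and $\pi_1(C)$.

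The group $\pi_1(H)$ has a basis $x_1,\dots,x_r,y_1,\dots,y_s$, where the $y_i$ come from the stabilizations and are trivial in $\pi_1(M_0)$. Each $y_i$ is represented by a curve $b_i\subset\Sigma$ which bounds a disk in $C$. Similarly, $C$ is the boundary connected sum of $\partial M_0\times I$ and a handlebody whose fundamental group has a basis $x_1',\dots,x_{r-1}',y_1',\dots,y_s'$, with the $y_i'$ trivial in $\pi_1(M_0)$.

Filling $C$ along $\mu_0$ and along $\lambda_0$ gives handlebodies $V$ and $V'$ respectively, and $H\cup_\Sigma V=S^3$. For a handlebody or compression body $W$, let $\cD(W)$ be the set of essential curves on $\Sigma$ which bound disks in $W$. We write $\dist$ for distance in the curve complex of $\Sigma$. A curve $c$ is {\em disk-busting} for $W$ if $\dist(c,\cD(W))\geq2$.

\subsection{The Twisting Curves}
Let
\[ \cS=\{c\in\cD(V) : \phi_0(c)=1\}, \]
and let $G$ be the group generated by the Dehn twists $\tau_c$ with $c\in\cS$. Each such twist extends over $V$. It changes a based loop by inserting conjugates of $c^{\pm1}$, so it also preserves $\phi_0$. Therefore $G$ preserves $\cS$.

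\begin{lemma}\label{lem:curves}
The set $\cS$ has the following properties.
\begin{enumerate}
\item Every primitive element of $\pi_1(H)$ in $\ker\phi_0$ is represented, up to conjugacy, by a curve in $\cS$.
\item $\cS$ has infinite diameter in the curve complex.
\item $\cS$ contains a disk-busting curve for $H$ and a disk-busting curve for $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Waldhausen's theorem \cite{Wa}, $H$ is a regular neighborhood of a planar rose in $S^3$. Each petal is parallel to a curve in $\cD(V)$. The petals can be permuted and reversed by ambient isotopy. Sliding one end of a petal over an adjacent petal gives another planar rose, which is ambient isotopic to the first and is again a spine of $H$. So the homeomorphisms of the pair $(S^3,H)$ realize all Nielsen moves, and act transitively on primitive conjugacy classes. They preserve $\cD(V)$, and (1) follows.

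For the other parts we use the following construction. If $b\in\cD(V)$ and $w$ is a curve meeting $b$ once, let $c(b,w)$ be the boundary of a regular neighborhood of $b\cup w$. This curve represents the commutator $[b,w]$. It lies in $\cD(V)$, because it is a band sum of two copies of $b$. In particular $c(b,w)\in\cS$ if $b\in\cS$.

(2) We claim that every essential curve $e$ crosses some curve in $\cS$. Choose $b\in\{b_1,b_2\}$ not isotopic to $e$. We may assume that $e$ is disjoint from $b$. Then $e$ is non-peripheral in $\Sigma$ cut along $b$, so some curve $w$ meets $b$ once and crosses $e$ essentially. If $e$ missed $c(b,w)$, it would lie in the one-holed torus around $b\cup w$. Being disjoint from $b$, it would be isotopic to $b$ or to $c(b,w)$. Both are impossible, and the claim follows.

Thus the infinite group $G$ preserves no multicurve. By \cite[Corollary 7.14]{Iv} it contains a pseudo-Anosov element, and such an element has unbounded orbits in the curve complex \cite[Proposition 4.6]{MM1}.

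(3) Let $W$ be the boundary connected sum of a solid torus, with meridian $a$ and longitude $b$, and a handlebody $W_1$ whose fundamental group has basis $z_1,\dots,z_h$. Let
\[ u=[z_1,z_2]\cdots[z_{2i-1},z_{2i}]\,z_{2i+1}^2\cdots z_h^2 \]
for some $0\leq i\leq h/2$. This is the boundary word of a compact surface, and $W_1$ is the orientable $I$-bundle over that surface. Every automorphism of $\pi_1(W_1)$ is induced by a homeomorphism, so $u$ is represented by a simple curve on $\partial W_1$. Let $w$ be a band sum of this curve with $a$, chosen to meet $b$ once.

We show that $c(b,w)$ is disk-busting for $W$. After conjugating the basis of $\pi_1(W_1)$, this curve represents $[b,u^{\pm1}]$ in $\pi_1(W)=\langle b\rangle*\pi_1(W_1)$. The Whitehead graph of the cyclic word $u$ is a single circuit through all the $z_j^{\pm1}$. So the Whitehead graph of $[b,u^{\pm1}]$ consists of a doubled path through all the $z_j^{\pm1}$, together with the vertices $b$ and $b^{-1}$, each joined to both ends of the path. This graph is connected and has no cut vertex. By Whitehead's lemma \cite{St}, the word is not conjugate into a proper free factor. Hence $c(b,w)$ meets every essential disk of $W$.

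For $W=H$, take the solid torus of the first stabilization and $b=b_1$. Then $c(b,w)\in\cS$ for any choice of $u$. For $W=V'$, take $a$ parallel to $\lambda_0$, take $b$ parallel to $\mu_0$, and let
\[ u=[x_1',y_1']\cdots[x_{r-1}',y_{r-1}']\,(y_r')^2\cdots(y_s')^2. \]
Then $b\in\cD(V)$ and $\phi_0(u)=1$. So $c(b,w)$ lies in $\cD(V)$ and has the same image under $\phi_0$ as $[\mu_0,\lambda_0^{\pm1}]=1$.
\end{proof}

\subsection{The Twisted Knots}\label{sec:twistedknots}
Given curves $c_1,\dots,c_t\in\cS$ and $k\in\Z^t$, let $f_0$ be the identity and put
\[ f_j=\tau_{c_1}^{k_1}\cdots\tau_{c_j}^{k_j},\qquad \gamma_j=f_{j-1}(c_j). \]
Let $M(k)$ be obtained by gluing $C$ to $H$ by the map $f_t$. We identify $\Sigma$ with $\partial H$, so the curves bounding disks on the other side are now $f_t(\cD(C))$.

Since $f_t$ extends over $V$, filling $M(k)$ along $\mu_0$ gives $S^3$. So $M(k)$ is the exterior of a knot with meridian $\mu=\mu_0$. Since $f_t$ preserves $\phi_0$, the maps on $\pi_1(H)$ and $\pi_1(C)$ combine to give an epimorphism $\phi:\pi_1(M(k))\to Q$. It agrees with $\phi_0$ on $\pi_1(C)$, so it satisfies part (1) of Theorem~\ref{thm:kernel}.

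The manifolds $M(k)$ are Dehn fillings of one manifold. Take a collar $\Sigma\times[0,t+1]$ in $M_0$, with $H$ at the bottom, and let $E$ be the exterior in $M_0$ of the link with components $c_j\times\{j\}$. Let $\alpha_j$ be a meridian of the $j$-th component and let $\beta_j$ be the longitude given by the level surface. Filling along $\alpha_j\beta_j^{k_j}$ has the same effect as cutting along $\Sigma\times\{j\}$ and regluing by $\tau_{c_j}^{k_j}$, provided $\alpha_j$ is suitably oriented. Thus $M(k)=E(k)$. Pushing $\beta_j$ down through the first $j-1$ levels shows that it is freely homotopic in $M(k)$ to the curve $\gamma_j\subset\partial H$.

\subsection{Separating Characters}
By a {\em block} we mean a set of consecutive terms of the sequence $c_1,\dots,c_t$.

\begin{lemma}\label{lem:blocks}
There are curves $e_1,\dots,e_h\in\cS$ and an integer $\delta$ with the following property. Suppose that $c_1,\dots,c_t$ contains $\delta+1$ disjoint blocks, each of which includes all the $e_i$. Then there are positive integers $q_j$, with $q_j$ depending only on $k_1,\dots,k_{j-1}$, such that the following holds if $q_j$ divides $k_j$ for all $j$. Over any field, two rank $n$ representations of $\pi_1(\Sigma)$ whose characters agree on $\gamma_1,\dots,\gamma_t$ have characters which agree on all of $\cS$.
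\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the affine scheme, of finite type over $\Z$, which parametrizes pairs $(\rho,\rho')$ of homomorphisms $\pi_1(\Sigma)\to\GL_n$. Let $\delta$ be its dimension. For a curve $c$, let $Z(c)\subset\mathcal{R}$ be the closed set on which $\chi_\rho(c)=\chi_{\rho'}(c)$. Put $\Delta=\bigcap_{c\in\cS}Z(c)$. Since $\mathcal{R}$ is Noetherian, there are $e_1,\dots,e_h\in\cS$ with $\Delta=\bigcap_iZ(e_i)$. Each $f\in G$ permutes $\cS$ and induces an automorphism of $\mathcal{R}$. Therefore
\begin{equation}\label{eq:delta}
\Delta=\bigcap_{i}Z(f(e_i))\qquad\text{for every } f\in G.
\end{equation}

Let $B_m$ be the set of points of $\mathcal{R}-\Delta$ which lie in $Z(\gamma_j)$ for all $j$ in the first $m$ blocks. This set is locally closed, and it depends only on the exponents up to the end of the $m$-th block. We will choose the $q_j$ so that $\dim B_m\leq\delta-m$. Then $B_{\delta+1}$ is empty, which is the assertion of the lemma. Outside the blocks we take $q_j=1$.

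The bound holds for $m=0$. Suppose that it holds for $m$, and choose a closed point in each irreducible component of $B_m$. These points have finite residue fields, so each is a pair of representations into a finite group. Let $q$ be a common multiple of the orders of these groups, and set $q_j=q$ throughout block $m+1$.

Let $\theta=(\rho,\rho')$ be one of the chosen points, and let $f$ be the product of the twists which precede block $m+1$. If $q$ divides $k_j$, then $\tau_{c_j}^{k_j}$ changes a based loop by inserting conjugates of $c_j^{\pm k_j}$, and $\theta\circ f$ sends these to the identity. By induction along the block, $\theta\circ f_{j-1}=\theta\circ f$ for every $j$ in the block. So $\theta(\gamma_j)$ is conjugate to $\theta(f(c_j))$. Since $\theta\notin\Delta$ and the block includes all the $e_i$, equation \eqref{eq:delta} shows that $\theta\notin Z(\gamma_j)$ for some $j$ in the block.

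Thus $B_{m+1}$ is a closed subset of $B_m$ which contains none of its irreducible components, and so $\dim B_{m+1}\leq\delta-m-1$.
\end{proof}

\subsection{Hyperbolicity}

\begin{lemma}\label{lem:hyperbolic}
Suppose that $t\geq2$, that $c_1$ is disk-busting for $H$, that $c_t$ is disk-busting for $V'$, and that $\dist(c_j,c_{j+1})\geq3$ for all $j$. If each $|k_j|$ is sufficiently large in terms of $k_1,\dots,k_{j-1}$, then $M(k)$ is hyperbolic.
\end{lemma}

\begin{proof}
We use two facts about the projection to the annulus around a curve $c$. If $c$ is disk-busting for a handlebody $W$, then $\cD(W)$ has bounded projection \cite[Theorem 1.1]{MS}. A geodesic all of whose vertices cross $c$ has projection of uniformly bounded diameter \cite[Theorem 3.1]{MM2}.

Let $\mathcal{X}$ and $\mathcal{Y}$ be sets of curves crossing $c$, each with bounded projection. For $|l|$ large, the projections of $\mathcal{X}$ and $\tau_c^l(\mathcal{Y})$ are far apart. So every geodesic between these sets has a vertex within distance one of $c$, and
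\begin{equation}\label{eq:distance}
\dist(\mathcal{X},\tau_c^l(\mathcal{Y}))\geq\dist(\mathcal{X},c)+\dist(c,\mathcal{Y})-2.
\end{equation}

We claim that $\dist(\cD(H),\gamma_j)\geq j+1$. This holds for $j=1$. If it holds for $j$, then $\gamma_j$ is disk-busting for $H$. We have $\gamma_{j+1}=\tau_{\gamma_j}^{k_j}(f_{j-1}(c_{j+1}))$, so the claim for $j+1$ follows from \eqref{eq:distance} with $c=\gamma_j$, $\mathcal{X}=\cD(H)$ and $\mathcal{Y}=\{f_{j-1}(c_{j+1})\}$.

Now apply \eqref{eq:distance} with $c=\gamma_t$ and $\mathcal{Y}=f_{t-1}(\cD(V'))$. Since $\cD(C)\subset\cD(V')$, we get
\[ \dist(\cD(H),f_t(\cD(C)))\geq t+1\geq3. \]
A connected essential surface $S$ bounds the distance of every Heegaard splitting above by $2-\chi(S)$ \cite[Theorem 3.1]{Sch}. So $M(k)$ contains no essential sphere, disk, annulus or torus. It is hyperbolic by Thurston's theorem \cite{Th}.
\end{proof}

\section{The Proofs of Theorems~\ref{thm:kernel} and~\ref{thm:main}}\label{sec:proofs}

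\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We first fix the sequence $c_1,\dots,c_t$, using Lemmas~\ref{lem:curves} and~\ref{lem:blocks}. Begin with a curve of $\cS$ which is disk-busting for $H$, continue with $\delta+1$ copies of the list $e_1,\dots,e_h$, and end with a curve of $\cS$ which is disk-busting for $V'$. Between each two consecutive terms, insert a curve of $\cS$ at distance at least three from both. The resulting sequence satisfies the hypotheses of Lemmas~\ref{lem:blocks} and~\ref{lem:hyperbolic}.

The sequence determines the manifold $E$ of Section~\ref{sec:twistedknots}. Let $\Phi$ be the polynomial given by Proposition~\ref{prop:generic}, with $T_0=\partial M_0$ and $\alpha_0=\mu_0$.

Next we choose the exponents in order. Once $k_1,\dots,k_{j-1}$ are fixed, every sufficiently large multiple of $q_j$ meets the requirements of both lemmas for $k_j$. Among these infinitely many values we pick one for which $\Phi(k_1,\dots,k_j,\cdot,\dots,\cdot)$ is not the zero polynomial. At the end we have $\Phi(k)\neq0$. Let $K$ be the knot with exterior $M(k)$. It is hyperbolic by Lemma~\ref{lem:hyperbolic}, and we constructed $\phi$ and verified (1) in Section~\ref{sec:twistedknots}.

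To prove (2), fix $\F$ and $P$. The representations with $\chi_\rho(\mu)=P$ form an affine variety, which has finitely many irreducible components. It is enough to show that two representations $\rho$ and $\rho'$ on the same component have the same character on $\ker\phi$.

By Proposition~\ref{prop:generic} their characters agree on each $\beta_j$, that is, on each $\gamma_j$. By Lemma~\ref{lem:blocks} they agree on every curve of $\cS$. Pull $\rho$ and $\rho'$ back to the free group $\pi_1(H)$, and let $N$ be the kernel of $\pi_1(H)\to Q$. By Lemma~\ref{lem:curves}(1) the characters agree on all primitive elements in $N$, and by Lemma~\ref{lem:primitive} they agree on $N$. Finally, $\pi_1(H)$ surjects onto $\pi_K$, so $N$ surjects onto $\ker\phi$.
\end{proof}

When $Q$ has no representations of small rank, rigidity on the kernel gives rigidity on the whole group.

\begin{prop}\label{prop:finite}
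Let $K$ be given by Theorem~\ref{thm:kernel}. There is a finite set of slopes such that the following hold for all $m\leq n$ and every $\F$ over which $Q$ is $n$-trivial.
\begin{enumerate}
\item The map $\rho\mapsto\chi_\rho(\mu)$ on $X_m(S^3-K,\F)$ has finite fibers.
\item If $p/q$ is not in the finite set, then $X_m(K(p/q),\F)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Fix the value of $\chi_\rho(\mu)$. For an irreducible summand $\sigma$ of $\rho$, there are finitely many possibilities for $\chi_\sigma(\mu)$. Adding trivial summands to $\sigma$ and applying Theorem~\ref{thm:kernel}, we see that there are finitely many possibilities for $\chi_\sigma$ on $\ker\phi$. By Lemma~\ref{lem:clifford} there are finitely many possibilities for $\sigma$. This proves (1).

For (2) we may assume that $m=n$, again by adding trivial summands. Apply Proposition~\ref{prop:generic} to the exterior of $K$, with $t=1$ and no torus $T_0$, taking $\alpha_1$ to be the longitude and $\beta_1=\mu$. Outside a finite set of slopes, which does not depend on $\F$, the function $\chi_\rho(\mu)$ is constant on each component of $\Hom(\pi_1(K(p/q)),\GL_n(\F))$. So it takes finitely many values, and (2) follows from (1).
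\end{proof}

It remains to choose a quotient which forces an essential surface.

\begin{lemma}\label{lem:quotient}
For every $n$ there is a knot $K_0$ and an epimorphism $\phi_0:\pi_{K_0}\to Q$ such that $Q$ is $n$-trivial over every $\F$, and $Q$ acts without inversions on a tree on which $\phi_0(\lambda_0)$ has no fixed point. Moreover $\phi_0(\mu_0)$ has finite order.
\end{lemma}

\begin{proof}
Let $A$ be the alternating group of degree $5(n^2+1)$. It contains $(\Z/\ell)^{n^2+1}$ for $\ell=3$ and $\ell=5$. If $\ell$ is not the characteristic of $\F$, this subgroup does not embed in $\GL_{n^2}(\F)$. For $m\leq n$ the group $\PGL_m(\F)$ does embed there. Since $A$ is simple, it is $n$-trivial over every $\F$.

Let $\pi$ be the trefoil group. Its quotient by its center is $\Z/2*\Z/3$, which surjects onto every alternating group of degree at least nine \cite{Miller}. Let $\psi:\pi\to A$ be the resulting epimorphism, and let $a$ be the image of the meridian. The longitude differs from the sixth power of the meridian, or its inverse, by a central element. We orient it so that its image is $a^6$. Note that $a^6\neq1$, since otherwise $A$ would be a quotient of the solvable $(2,3,6)$ triangle group. Let $\psi':\pi\to A$ be the abelian representation which sends the meridian to $a$.

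The homomorphisms $(\psi,\psi)$ and $(\psi,\psi')$ from $\pi$ to $A\times A$ agree on the meridian. So they define a homomorphism on the group of the connected sum $J$ of two copies of the trefoil. Its image contains the diagonal and $A\times1$, so it is onto. It sends the meridian to $\bar a=(a,a)$ and the longitude to $(a^{12},a^6)=(a^6,1)\bar a^6$, which is not in $\langle\bar a\rangle$.

Let $K_0=J\#J$. Its group surjects onto
\[ Q=(A\times A)*_{\langle\bar a\rangle}(A\times A). \]
This group is generated by four copies of $A$, so it is $n$-trivial over every $\F$. The meridian maps to $\bar a$. The longitude maps to a product of two elements, one from each factor and neither in the amalgamated subgroup. Such a product has no fixed point on the Bass--Serre tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:knots}]
Apply Theorem~\ref{thm:kernel} to the epimorphism of Lemma~\ref{lem:quotient}. Then $\pi_K$ acts on the tree through $\phi$. By Theorem~\ref{thm:kernel}(1), the peripheral elements which have a fixed point are exactly the powers of $\mu$. Take an essential surface dual to this action \cite{CS,Sh}. It has non-empty boundary, because the peripheral subgroup does not fix a vertex. Each of its boundary curves fixes an edge, and so is a meridian. Thus $\mu$ is a boundary slope.

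By \cite[Theorem 2.0.3]{CGLS}, a boundary slope $\mu$ of a knot exterior satisfies one of the following: the filling along $\mu$ is Haken; the filling is a connected sum of two lens spaces; $\mu$ is the boundary slope of a planar fiber; or the exterior contains a closed incompressible surface which stays incompressible in every filling at distance greater than one from $\mu$. Our filling is $S^3$ and $\mu$ is not null-homologous, so the last case holds. Hence the exterior of $K$ contains a closed essential surface which is incompressible in $K(p/q)$ whenever $q\geq2$. All but finitely many of these manifolds are hyperbolic \cite{Th}, and those are therefore Haken. Proposition~\ref{prop:finite}(2) completes the proof of Theorem~\ref{thm:main}.

For $m\leq n$, the map $\rho\mapsto\chi_\rho(\mu)$ from the $\SL_m(\C)$ character variety of $K$ to $\C^{m-1}$ has finite fibers by Proposition~\ref{prop:finite}(1). It is onto, as the abelian representations show. So this variety has dimension $m-1$, which proves Corollary~\ref{cor:knots}.
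\end{proof}

\section{Manifolds with Prescribed Least Rank}\label{sec:examples}

For each $d\geq2$ there is a finite quasisimple group $A$ which has an irreducible complex representation $\sigma$ of rank $d$ and is $(d-1)$-trivial over $\C$. For $d=2,\dots,7$ we can take, in order,
\[ \SL_2(5),\quad \PSL_2(7),\quad \mathrm{Sp}_4(3),\quad \PSL_2(11),\quad \mathrm{PSU}_3(3),\quad \PSL_2(8); \]
see the character tables in \cite{Atlas}. For $d\geq8$ we can take the alternating group of degree $d+1$ \cite[Proposition 5.3.7]{KL}.

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $a\in A$ be non-central, so that it normally generates $A$. By Johnson's theorem \cite{Jo}, some knot group surjects onto $A$ with the meridian mapping to $a$. Let $J$ be the connected sum of $|A|$ copies of this knot. Using the same map on every summand, we get an epimorphism $\pi_J\to A$ which kills the longitude. So the group of $K_0=J\#J$ surjects onto
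\[ Q=A*_{\langle a\rangle}A, \]
with peripheral image $\langle a\rangle$ generated by the image of the meridian. The group $Q$ is $(d-1)$-trivial over $\C$.

Let $K$ be given by Theorem~\ref{thm:kernel} with $n=d-1$. Its peripheral image is again the finite group $\langle a\rangle$, generated by $\phi(\mu)$. So infinitely many integral slopes $p$ lie in $\ker\phi$. For all but finitely many of them, $M=K(p)$ is hyperbolic, and $X_m(M,\C)$ is finite for $m<d$ by Proposition~\ref{prop:finite}. The group $\pi_1(M)$ surjects onto the non-trivial amalgam $Q$, so $M$ is Haken.

Since $A$ is perfect, $\sigma$ takes values in $\SL_d(\C)$. Choose a basis in which $\sigma(a)$ is diagonal. For each invertible diagonal matrix $g$, the pair $(\sigma,g\sigma g^{-1})$ defines an irreducible representation $Q\to\SL_d(\C)$. By Schur's lemma, two of these are isomorphic only if the matrices $g$ are proportional. So the $\SL_d(\C)$ character variety of $M$ is infinite.
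\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns ideal points. An isolated algebraic non-integral character also gives a non-trivial action on a building, and our argument does not exclude such characters. We do not know whether, for every $n$, there is a closed hyperbolic Haken 3-manifold all of whose complex characters of rank at most $n$ are integral. In rank two, closed hyperbolic Haken manifolds with no algebraic non-integral characters are given in \cite{CKT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFG} N. Bergeron, E. Falbel and A. Guilloux, \emph{Tetrahedra of flags, volume and homology of $\SL(3)$}, Geom. Topol. \textbf{18} (2014), 1911--1971.

\bibitem{BZ} S. Boyer and X. Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem{CDM} S. Cantat, C. Dupont and F. Martin-Baillon, \emph{Rigidity of the dynamics of $\mathrm{Aut}(F_n)$ on representations into a compact group}, arXiv:2603.09456.

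\bibitem{CKT} A. Casella, C. Katerba and S. Tillmann, \emph{Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3-manifolds}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2257--2271.

\bibitem{CT} E. Chesebro and S. Tillmann, \emph{Not all boundary slopes are strongly detected by the character variety}, Comm. Anal. Geom. \textbf{15} (2007), 695--723.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

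\bibitem{CS} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{FH} S. Friedl and M. Heusener, \emph{On high-dimensional representations of knot groups}, Algebr. Geom. Topol. \textbf{18} (2018), 313--332.

\bibitem{FKN} S. Friedl, T. Kitayama and M. Nagel, \emph{Representation varieties detect essential surfaces}, Math. Res. Lett. \textbf{25} (2018), 803--817.

\bibitem{GT} G. S. Garden and S. Tillmann, \emph{An invitation to Culler--Shalen theory in arbitrary characteristic}, arXiv:2411.06859.

\bibitem{GM} T. Gelander and Y. Minsky, \emph{The dynamics of $\mathrm{Aut}(F_n)$ on redundant representations}, Groups Geom. Dyn. \textbf{7} (2013), 557--576.

\bibitem{HK} T. Hara and T. Kitayama, \emph{Character varieties of higher dimensional representations and splittings of 3-manifolds}, Geom. Dedicata \textbf{213} (2021), 433--466.

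\bibitem{Hat} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Jo} D. Johnson, \emph{Homomorphs of knot groups}, Proc. Amer. Math. Soc. \textbf{78} (1980), 135--138.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LP} J. Leach and K. L. Petersen, \emph{Symmetries and detection of surfaces by the character variety}, arXiv:1911.00415.

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

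\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem{Miller} G. A. Miller, \emph{On the groups generated by two operators}, Bull. Amer. Math. Soc. \textbf{7} (1901), 424--426.

\bibitem{Milnor} J. Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem{MMS} Y. Minsky, Y. Moriah and S. Schleimer, \emph{High distance knots}, Algebr. Geom. Topol. \textbf{7} (2007), 1471--1483.

\bibitem{Mo} K. Motegi, \emph{Haken manifolds and representations of their fundamental groups in $\SL(2,\C)$}, Topology Appl. \textbf{29} (1988), 207--212.

\bibitem{SZ} S. Schanuel and X. Zhang, \emph{Detection of essential surfaces in 3-manifolds with $\SL_2$-trees}, Math. Ann. \textbf{320} (2001), 149--165.

\bibitem{Sch} M. Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. \textbf{228} (2006), 325--348.

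\bibitem{Sh} P. B. Shalen, \emph{Representations of 3-manifold groups}, Handbook of Geometric Topology, North-Holland, 2002, 955--1044.

\bibitem{St} J. R. Stallings, \emph{Whitehead graphs on handlebodies}, Geometric Group Theory Down Under, de Gruyter, 1999, 317--330.

\bibitem{Ta} C. H. Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. \textbf{31} (1990), 547--599.

\bibitem{Th} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
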